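\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Morse index and symmetry breaking in the disc]{Morse index and symmetry breaking for weighted elliptic problems in the disc: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Gladiali, Grossi and Neves on the Dirichlet problem for
$-\Delta u=\left(\frac{2+\alpha}2\right)^2|x|^\alpha f(\lambda,u)$ in the unit disc. The Morse index of the radial solution is read off from the quadratic form, with no singular eigenvalue problem. Separated global branches are obtained from the ordinary Rabinowitz theorem, with no degree in cones. For the exponential nonlinearity the branches are written in closed form.
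\end{abstract}

\maketitle

\section{Introduction and main results}

Let $B_1$ be the unit disc of $\R^2$, let $\alpha>0$ and put $\beta=\frac{2+\alpha}2$. This note concerns the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\beta^2|x|^\alpha f(\lambda,u)&\text{in }B_1,\\
u>0&\text{in }B_1,\\
u=0&\text{on }\partial B_1,
\end{cases}
\end{equation}
where $f:(a,b)\times[0,\infty)\to[0,\infty)$ is of class $C^1$. We write $f'=\partial f/\partial u$. The model cases are the H\'enon equation and the singular Liouville equation.

Gladiali, Grossi and Neves \cite{GGN} computed the Morse index of certain radial solutions of \eqref{P} and showed that global branches of nonradial solutions leave them. Their index computation develops a spectral theory for the weight $|x|^{-2}$, which is not compact, and compares it with the usual one on annuli with a small hole. That theory was later extended to all dimensions and all radial solutions in \cite{AG}. Their bifurcation argument rests on Dancer's fixed point index in cones \cite{D83,D92}, as do the later papers \cite{A,GI}.

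We prove the three main theorems of \cite{GGN} (Theorems 1.3, 1.4 and 1.6 there), together with the degeneracy criterion, without either tool. Apart from standard elliptic theory and the implicit function theorem, we use only the symmetry theorem of \cite{GNN} and Rabinowitz's theorem, recalled in Section \ref{s2}.

The starting point is the autonomous problem
\begin{equation}\label{P0}
-\Delta v=f(\lambda,v),\quad v>0\quad\text{in }B_1,\qquad v=0\quad\text{on }\partial B_1 .
\end{equation}
A solution $v_\lambda$ of \eqref{P0} is radial by \cite{GNN}, and $u_\lambda(r)=v_\lambda(r^\beta)$ solves \eqref{P}. Let $H$ be the closure of $C_0^\infty(0,1)$ for the norm $\big(\int_0^1(r\eta'^2+r^{-1}\eta^2)\,dr\big)^{1/2}$, and set
\begin{equation}\label{nu}
\nu_1(\lambda)=\inf_{\eta\in H\setminus\{0\}}
\frac{\int_0^1\big(\eta'^2-f'(\lambda,v_\lambda)\eta^2\big)r\,dr}{\int_0^1r^{-1}\eta^2\,dr},
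\qquad
F_k(\lambda)=\nu_1(\lambda)+\frac{k^2}{\beta^2}.
\end{equation}

\begin{proposition}\label{deg}
Let $v_\lambda$ have Morse index $1$. Then $\nu_1(\lambda)<0$, and the infimum is attained at a function $\psi$, unique up to a factor. The solution $u_\lambda$ is radially degenerate if and only if $v_\lambda$ is. If $v_\lambda$ is radially nondegenerate, then $u_\lambda$ is degenerate if and only if $F_k(\lambda)=0$ for some integer $k\ge1$. The kernel of the linearization is then spanned by $\psi(r^\beta)\cos k\theta$ and $\psi(r^\beta)\sin k\theta$.
\end{proposition}

\begin{theorem}\label{morse}
Let $v_\lambda$ have Morse index $1$. Then the Morse index of $u_\lambda$ is
\begin{equation}\label{index}
m(\lambda,\alpha)=
\begin{cases}
1+2\big[\beta\sqrt{-\nu_1(\lambda)}\big]&\text{if }\beta\sqrt{-\nu_1(\lambda)}\notin\N,\\[2pt]
2\beta\sqrt{-\nu_1(\lambda)}-1&\text{if }\beta\sqrt{-\nu_1(\lambda)}\in\N,
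\end{cases}
\end{equation}
where $[\,\cdot\,]$ is the integer part. In particular $m(\lambda,\alpha)\to\infty$ as $\alpha\to\infty$.
\end{theorem}

The proof is a separation of variables in the quadratic form. Each nonradial mode dominates the radial one, so it has index $0$ or $1$, and the definition of $\nu_1$ tells which. The substitution $r\mapsto r^\beta$ was already applied to the quadratic form in \cite{SP}, where it gives lower bounds for the index.

We turn to bifurcation. Fix $\gamma\in(0,1)$ and let $X=C^{1,\gamma}_0(\bar B_1)$. For $k\ge1$, let $X_k$ be the subspace of functions that are even and $\frac{2\pi}k$-periodic in $\theta$, and let
\[
S_k=\{0<r<1,\ 0<\theta<\pi/k\}.
\]
Given a family $v_\lambda$, $\lambda\in(a,b)$, continuous in $C(\bar B_1)$, we use three subsets of $(a,b)\times X$:
\begin{itemize}
\item the curve $\Gamma=\{(\lambda,u_\lambda):\lambda\in(a,b)\}$;
\item the closure $\cN_k$ of the set of solutions $(\lambda,u)$ of \eqref{P} such that $u\in X_k$ and $u_\theta$ has no zero in $S_k$;
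\item the set $\cR$, possibly empty, of nonnegative radial solutions of the Dirichlet problem in \eqref{P} that do not lie on $\Gamma$.
\end{itemize}

\begin{theorem}\label{bif}
Let $v_\lambda$, $\lambda\in(a,b)$, be a continuous family of radially nondegenerate solutions of \eqref{P0} with Morse index $1$. Let $k\ge1$, and let $\lambda_0$ be an isolated zero of $F_k$ at which $F_k$ changes sign. Then $p_0=(\lambda_0,u_{\lambda_0})$ belongs to $\cN_k$. Let $\cC_k$ be the connected component of $\cN_k\cup\cR$ containing $p_0$. Near $p_0$, the set $\cC_k\setminus\{p_0\}$ consists of nonradial solutions of \eqref{P}, and at least one of the following holds:
\begin{itemize}
\item[(a)] $\cC_k$ is unbounded in $(a,b)\times X$;
\item[(b)] $\cC_k$ meets $\Gamma$ at another bifurcation point $(\lambda_1,u_{\lambda_1})\in\cN_k$, and $F_k(\lambda_1)=0$ with the same $k$;
\item[(c)] $\cC_k$ reaches the boundary: it contains points with $\lambda\to a$ or $\lambda\to b$.
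\end{itemize}
Moreover $\cN_k\cap\cN_h=\emptyset$ for $h\neq k$. So branches with different $k$ are separated: they share no nonradial solution and no point of $\Gamma$.
\end{theorem}

Two conventions that are tacit in \cite{GGN} are explicit here. The family $v_\lambda$ is continuous. Also, a branch that runs into a radial solution off $\Gamma$ is continued through it, because the continua of \cite{GGN} lie in cones containing all nonnegative radial functions (compare the definition of a branch in \cite{A}). Remark \ref{stop} describes the branches stopped at $\cR$.

Separating branches by the sign of $u_\theta$ is Dancer's idea \cite{D92}; see \cite{HK} for the preservation of nodal patterns along branches, and \cite{G} for the link between angular monotonicity and the spectrum of the linearization. Our device is to add to the equation a penalty term, built from two eigenvalues in $S_k$, which leaves no nonradial solutions except the monotone ones. One can then work in the linear space $X_k$.

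Finally we consider the exponential case,
\begin{equation}\label{E}
-\Delta u=\mu|x|^\alpha e^u,\quad u>0\quad\text{in }B_1,\qquad u=0\quad\text{on }\partial B_1 .
\end{equation}
For $0<\mu<2\beta^2$ define $\delta\in(0,1)$, and the nonminimal radial solution $u_\mu$, by
\begin{equation}\label{delta}
\mu=\frac{8\beta^2\delta}{(1+\delta)^2},\qquad u_\mu=2\log\frac{1+\delta}{\delta+r^{2\beta}} .
\end{equation}

\begin{theorem}\label{exp}
Let $k$ be one of the $\lceil\alpha/2\rceil$ integers with $1\le k<\beta$, and let $\mu_k=\frac{(2+\alpha)^2}2-2k^2$. For $0<\mu\le\mu_k$ put
\[
\sigma=\frac{\beta+k}{\beta-k},\qquad \rho=\sqrt{\frac{1-\sigma\delta}{\sigma-\delta}},\qquad z=x_1+ix_2 .
\]
Then
\begin{equation}\label{U}
U_{\mu,k}=2\log\frac{\sigma(1+\delta)\,|1-\rho z^k|^2}{|1-\sigma\rho z^k|^2+\delta|z|^{2\beta}|\sigma-\rho z^k|^2}
\end{equation}
solves \eqref{E}. The curve $\mu\mapsto(\mu,U_{\mu,k})$ is continuous in $(0,\mu_k]\times C^2(\bar B_1)$ and starts at $(\mu_k,u_{\mu_k})$. It is nonradial for $\mu<\mu_k$, and $\max U_{\mu,k}\to\infty$ as $\mu\to0$. Curves with different $k$ are disjoint. For $0<\mu<\mu_k$, problem \eqref{E} has at least $k$ nonradial solutions, no two of which differ by a rotation.
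\end{theorem}

In \cite{GGN} these branches come from the abstract theorem, combined with a computation of $\nu_1$, a Pohozaev inequality and a priori bounds from blow-up analysis; see also \cite{M}. Here one only has to check \eqref{U}. It is an instance of Liouville's formula \cite{L}, which was used for nonradial solutions on annuli in \cite{NS} and in the plane in \cite{PT}. We have not found \eqref{U} in the literature. Chen, Li, Li and Wei \cite{CLLW} showed that for small $\mu$ problem \eqref{E} has exactly $\lceil\alpha/2\rceil+2$ solutions up to rotation, two of them radial. In that range, therefore, \eqref{U} lists all nonradial solutions, including those constructed in \cite{DKM}.

Section \ref{s2} contains the decomposition of the quadratic form. Proposition \ref{deg} and Theorems \ref{morse} and \ref{bif} are proved in Section \ref{s3}. Theorem \ref{exp} is proved in Section \ref{s4}, which is independent of the rest.

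\section{Preliminaries}\label{s2}

Fix $\lambda$ and write $V(r)=f'(\lambda,v_\lambda(r))$, a bounded function. Let $E$ be the space of radial functions in $H^1_0(B_1)$, that is, of locally absolutely continuous $\eta$ on $(0,1]$ with $\eta(1)=0$ and $\int_0^1r\eta'^2dr<\infty$. The substitution $r=e^{-t}$ turns $H$ into $H^1_0(0,\infty)$, so
$H=\{\eta\in E:\int_0^1r^{-1}\eta^2dr<\infty\}$. Define
\[
q_\kappa(\eta)=\int_0^1\Big(\eta'^2+\frac{\kappa^2}{r^2}\eta^2-V\eta^2\Big)r\,dr,
\]
on $E$ if $\kappa=0$ and on $H$ if $\kappa>0$. The \emph{index} of a quadratic form is the largest dimension of a subspace on which it is negative definite.

Let $Y_0=(2\pi)^{-1/2}$, and $Y_k=\pi^{-1/2}\cos k\theta$, $Y_{-k}=\pi^{-1/2}\sin k\theta$ for $k\ge1$. Expand $w\in H^1_0(B_1)$ as $w=\sum_{k\in\Z}\eta_k(r^\beta)Y_k(\theta)$. Parseval's identity and the change of variable $s=r^\beta$ give
\begin{equation}\label{Q}
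Q(w):=\int_{B_1}\Big(|\nabla w|^2-\beta^2|x|^\alpha f'(\lambda,u_\lambda)w^2\Big)dx
=\beta\sum_{k\in\Z}q_{|k|/\beta}(\eta_k).
\end{equation}
The same computation without the potential shows that $H^1_0(B_1)$ is the orthogonal sum of the spaces
\[
W_0=\{\eta(r^\beta)Y_0:\eta\in E\},\qquad W_k=\{\eta(r^\beta)Y_k:\eta\in H\}\quad(k\ne0).
\]
In particular, for $k\neq0$ the condition $\eta_k\in H$ is automatic. By \eqref{Q} the $W_k$ are also orthogonal for $Q$. Hence, on any orthogonal sum of spaces $W_k$, the index of $Q$ is the sum of the indices of the corresponding forms $q_{|k|/\beta}$, and the kernel is the sum of their kernels.

\begin{lemma}\label{modes}
Let $v_\lambda$ have Morse index $1$, and let $\kappa>0$.
\begin{itemize}
\item[(i)] The form $q_0$ has index $1$, and $-\infty<\nu_1<0$.
\item[(ii)] The form $q_\kappa$ has index $1$ if $\nu_1+\kappa^2<0$, and index $0$ otherwise.
\item[(iii)] The form $q_\kappa$ has a nontrivial kernel if and only if $\nu_1+\kappa^2=0$. The kernel is then one-dimensional, and its nonzero elements are the minimizers in \eqref{nu}.
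\end{itemize}
\end{lemma}

\begin{proof}
(i) Up to a factor $2\pi$, $q_0$ is the quadratic form of $v_\lambda$ restricted to radial functions, so its index is at most $1$. The first Dirichlet eigenfunction $\varphi\in C^1(\bar B_1)$ of $-\Delta-V$ is simple, hence radial, and $q_0(\varphi)<0$. So the index is $1$. The functions $r^\varepsilon\varphi$ lie in $H$ and tend to $\varphi$ in $E$ as $\varepsilon\to0^+$, because $\int_0^1(\varepsilon r^{\varepsilon-1})^2r\,dr=\varepsilon/2$. Thus $\nu_1<0$. Finally $\nu_1\ge-\|V\|_\infty$, since $r\le r^{-1}$.

(ii) Since $q_\kappa\ge q_0$ on $H\subset E$, the index is at most $1$. By \eqref{nu}, $q_\kappa$ takes a negative value if and only if $\nu_1+\kappa^2<0$.

(iii) The spaces $E$ and $H$ embed compactly in $L^2(r\,dr)$. Let $e_1(\kappa)\le e_2(\kappa)$ be the first two eigenvalues of $q_\kappa$ relative to $L^2(r\,dr)$. By the min-max principle and (i), $e_2(\kappa)\ge e_2(0)+\kappa^2>0$. So the kernel is nontrivial if and only if $e_1(\kappa)=0$, and it is then one-dimensional.

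If $e_1(\kappa)<0$, then $\nu_1<-\kappa^2$. If $e_1(\kappa)=0$, then $q_\kappa\ge0$, with equality exactly on the kernel; so $\nu_1=-\kappa^2$, attained exactly there. If $e_1(\kappa)>0$, then
\[
\kappa^2\int_0^1\frac{\eta^2}r\,dr\le q_\kappa(\eta)+\|V\|_\infty\int_0^1\eta^2r\,dr\le\Big(1+\frac{\|V\|_\infty}{e_1(\kappa)}\Big)q_\kappa(\eta),
\]
so $\nu_1>-\kappa^2$.
\end{proof}

We use Rabinowitz's theorem \cite{R} in the following standard form, see \cite[Theorem II.3.3]{K}.

\begin{theorem}\label{rab}
Let $Z$ be a real Banach space. Let $K:\R\times Z\to Z$ be continuous and map bounded sets to relatively compact sets. Assume that $K(t,w)=A(t)w+o(\|w\|)$ locally uniformly in $t$, where the compact linear operators $A(t)$ depend continuously on $t$. Assume that for $t\ne t_0$ near $t_0$ the operator $I-A(t)$ is invertible, and that the number of real eigenvalues of $A(t)$ larger than $1$, counted with algebraic multiplicity, is odd on one side of $t_0$ and even on the other. Then $(t_0,0)$ lies in the closure of $\{(t,w):w=K(t,w),\ w\ne0\}$. Its component in this closure is unbounded or contains a point $(t_1,0)$ with $t_1\ne t_0$.
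\end{theorem}

\section{The results for a general nonlinearity}\label{s3}

\begin{proof}[Proof of Proposition \ref{deg}]
For the first assertion use Lemma \ref{modes}(i), and (iii) with $\kappa=\sqrt{-\nu_1}$. By \eqref{Q}, the kernel of $Q$ in $W_0$ corresponds to that of $q_0$, which is the radial kernel at $v_\lambda$. For $k\ge1$, the kernels in $W_{\pm k}$ are given by Lemma \ref{modes}(iii) with $\kappa=k/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
By \eqref{Q} and Lemma \ref{modes}(i),(ii),
\[
m(\lambda,\alpha)=\#\big\{k\in\Z:|k|<\beta\sqrt{-\nu_1(\lambda)}\big\}.
\]
This is \eqref{index}. It tends to infinity with $\alpha$, because $\nu_1(\lambda)$ is negative and does not depend on $\alpha$.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{bif}. For $(\lambda,u)\in(a,b)\times X$ let $\Lambda_1<\Lambda_2$ be the first two Dirichlet eigenvalues in $S_k$ of
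\[
L_{\lambda,u}=-\Delta-\beta^2|x|^\alpha f'(\lambda,u^+).
\]
They are Lipschitz functions of the potential in the supremum norm, hence continuous in $(\lambda,u)$. Let $\bar u$ be the average of $u$ over circles centred at the origin. Define
\begin{align*}
\tau(\lambda,u)&=\max\Big\{0,\,-\frac{\Lambda_1+\Lambda_2}2\Big\},\\
T(\lambda,u)&=(-\Delta)^{-1}\Big[\beta^2|x|^\alpha f(\lambda,u^+)-\tau(\lambda,u)\,(u-\bar u)\Big],
\end{align*}
where $(-\Delta)^{-1}$ is taken with Dirichlet conditions. This inverse maps $C(\bar B_1)$ boundedly into every $W^{2,p}(B_1)$, $p<\infty$, hence compactly into $X$. So $T:(a,b)\times X_k\to X_k$ is continuous, and it is compact on $J\times X_k$ for each compact $J\subset(a,b)$. Likewise $\lambda\mapsto u_\lambda$ is continuous in $X$.

\begin{lemma}\label{fixed}
The fixed points of $T(\lambda,\cdot)$ in $X_k$ are exactly the nonnegative radial solutions of the Dirichlet problem, and the solutions $u\in X_k$ of \eqref{P} for which $u_\theta$ has no zero in $S_k$. At those of the second kind, $\Lambda_1=0$.
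\end{lemma}

\begin{proof}
Note first that if $u\in X_k\cap W^{2,p}(B_1)$ with $p>2$, then $u_\theta=x_1u_{x_2}-x_2u_{x_1}$ lies in $H^1(B_1)\cap C(\bar B_1)$. It vanishes on $\partial B_1$ and, by symmetry, on both sides of $S_k$. So $u_\theta\in H^1_0(S_k)$.

Let $u$ be a fixed point:
\begin{equation}\label{pen}
-\Delta u+\tau\,(u-\bar u)=\beta^2|x|^\alpha f(\lambda,u^+).
\end{equation}
Averaging gives $-\Delta\bar u\ge0$, so $\bar u\ge0$. Then $-\Delta u+\tau u\ge0$, so $u>0$ or $u\equiv0$. If $u$ is radial, the penalty term vanishes and we are done. Otherwise $u_\theta\not\equiv0$ in $S_k$, and differentiating \eqref{pen} in $\theta$ gives
\[
L_{\lambda,u}u_\theta=-\tau u_\theta .
\]
Thus $-\tau=\min\{0,\frac12(\Lambda_1+\Lambda_2)\}$ is an eigenvalue. It is smaller than $\Lambda_2$, so it equals $\Lambda_1$. Since $\Lambda_1\neq\frac12(\Lambda_1+\Lambda_2)$, the minimum is $0$, and $\tau=\Lambda_1=0$. Hence $u$ solves \eqref{P}, and $u_\theta$, being a first eigenfunction, has no zero in $S_k$.

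Conversely, nonnegative radial solutions are clearly fixed points. For a solution of the second kind, $L_{\lambda,u}u_\theta=0$ and $u_\theta$ has one sign in $S_k$. So $\Lambda_1=0$, hence $\tau=0$, and $u$ is a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bif}]
\emph{Step 1: separation.} By Lemma \ref{fixed} and continuity, $\Lambda_1=0$ on $\cN_k$. If $h>k$, then $S_h$ is a proper subsector of $S_k$, so the first eigenvalue of $L_{\lambda,u}$ in $S_h$ is strictly larger than in $S_k$. They cannot both vanish, so $\cN_k\cap\cN_h=\emptyset$. The same argument applies to any two indices.

\emph{Step 2: the curve $\Gamma$.} Odd reflection identifies $H^1_0(S_k)$ with $\bigoplus_{n\ge1}W_{-nk}$. So $\Lambda_1(\lambda,u_\lambda)=0$ means that $Q$ is nonnegative on this sum and has a nontrivial kernel there. By Lemma \ref{modes}, this says that $F_{nk}(\lambda)\ge0$ for all $n\ge1$, with equality for some $n$. As $F_{nk}$ increases strictly with $n$,
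\begin{equation}\label{LF}
\Lambda_1(\lambda,u_\lambda)=0\iff F_k(\lambda)=0 .
\end{equation}

By Hopf's lemma, every function close to $u_\lambda$ in $X$ is positive in $B_1$, and $u_\lambda$ is radially nondegenerate by Proposition \ref{deg}. The implicit function theorem then shows that all radial solutions near a point of $\Gamma$ lie on $\Gamma$. Hence $\cR$ is closed. By Lemma \ref{fixed}, the closure of the set of fixed points of $T$ off $\Gamma$ is therefore $\cN_k\cup\cR$.

\emph{Step 3: bifurcation.} We apply Theorem \ref{rab} in $Z=X_k$ to
\[
K(\lambda,w)=T(\lambda,u_\lambda+w)-u_\lambda,
\]
after identifying $(a,b)$ with $\R$ by a homeomorphism. Since $u_\lambda=\bar u_\lambda$, continuity of $\tau$ is enough to give $K(\lambda,w)=A(\lambda)w+o(\|w\|)$, locally uniformly in $\lambda$, with
\[
A(\lambda)w=(-\Delta)^{-1}\Big[\beta^2|x|^\alpha f'(\lambda,u_\lambda)w-\tau(\lambda,u_\lambda)(w-\bar w)\Big].
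\]
These operators are compact and depend continuously on $\lambda$.

By \eqref{LF} we have $\Lambda_1=0<\Lambda_2$ at $p_0$, so $\tau$ vanishes near $p_0$. For $\lambda$ near $\lambda_0$, therefore, $A(\lambda)$ is self-adjoint for the Dirichlet product of $H^1_0(B_1)$, and $Q(w)=\langle w-A(\lambda)w,w\rangle$. Its eigenfunctions with nonzero eigenvalue lie in $X$ by regularity. So the number of its eigenvalues larger than $1$ in $X_k$ is the index of $Q$ on $\bigoplus_{n\ge0}W_{nk}$, and the kernel of $I-A(\lambda)$ is the kernel of $Q$ on that sum.

The function $\nu_1$ is continuous: since $r\le r^{-1}$, a change of $V$ changes the quotient in \eqref{nu} by at most the supremum norm of that change. Thus, near $\lambda_0$, we have $F_{nk}\ge F_k+3k^2/\beta^2>0$ for all $n\ge2$. By Lemma \ref{modes}, for $\lambda\ne\lambda_0$ near $\lambda_0$ the kernel is trivial, and the index is $1$ where $F_k>0$ and $2$ where $F_k<0$. So Theorem \ref{rab} applies.

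It gives $p_0\in\cN_k$, and its component is $\cC_k$ by Step 2. If this component is unbounded in $\R\times X_k$, then (a) or (c) holds. Otherwise it contains another point of $\Gamma$. Every point of $\cC_k\cap\Gamma$ lies in $\cN_k$, hence satisfies $F_k=0$ by Step 1 and \eqref{LF}. This gives (b).

Finally, $\cR$ is closed and $\lambda_0$ is an isolated zero of $F_k$. So near $p_0$ the set $\cC_k\setminus\{p_0\}$ meets neither $\cR$ nor $\Gamma$. It consists of fixed points of $T$, which are nonradial solutions of \eqref{P} by Lemma \ref{fixed}.
\end{proof}

\begin{remark}\label{stop}
Let $\cC_k'$ be the component of $p_0$ in $\cN_k$ alone. These sets are disjoint for different $k$, and $\cC_k'$ either meets $\cR$ or itself satisfies one of (a)--(c). Indeed, suppose that it misses $\cR$ and satisfies neither (a) nor (c). Then it is a compact component of the locally compact space $\cN_k$, so it has a compact open neighbourhood in $\cN_k$ that misses the closed set $\cR$. This neighbourhood is open and closed in $\cN_k\cup\cR$. Hence $\cC_k'=\cC_k$, and (b) holds.
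\end{remark}

\section{The exponential nonlinearity}\label{s4}

\begin{proof}[Proof of Theorem \ref{exp}]
In \eqref{delta}, $\mu$ increases with $\delta\in(0,1)$, and $\delta=1/\sigma$ gives $\mu=2(\beta^2-k^2)=\mu_k$. So $0<\mu\le\mu_k$ means $0<\delta\le1/\sigma$. In this range $0\le\rho<1$ and
\begin{equation}\label{rho}
\delta(\sigma-\rho^2)=1-\sigma\rho^2 .
\end{equation}
Put $y=\rho z^k$ and $D=|1-\sigma y|^2+\delta|z|^{2\beta}|\sigma-y|^2$. On $\bar B_1$ we have $|y|<1$ and $D>0$. Since $2\beta>2$, the function $U=U_{\mu,k}$ belongs to $C^2(\bar B_1)$ and depends continuously on $\mu$.

\emph{The equation.} Away from the origin and the finitely many points where $\sigma y=1$, consider the locally defined holomorphic function
\[
g(z)=\sqrt\delta\,z^\beta\,\frac{\sigma-y}{1-\sigma y}.
\]
Because $k(\sigma+1)=\beta(\sigma-1)$,
\[
g'(z)=\sqrt\delta\,z^{\beta-1}\,\frac{\beta(\sigma-y)(1-\sigma y)+k(\sigma^2-1)y}{(1-\sigma y)^2}
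=\sqrt\delta\,\beta\sigma z^{\beta-1}\frac{(1-y)^2}{(1-\sigma y)^2}.
\]
Moreover $D=|1-\sigma y|^2(1+|g|^2)$, so
\begin{equation}\label{split}
U=2\log\big(\sigma(1+\delta)\big)+4\log\Big|\frac{1-y}{1-\sigma y}\Big|-2\log(1+|g|^2).
\end{equation}
The second term is harmonic. Hence
\[
-\Delta U=\frac{8|g'|^2}{(1+|g|^2)^2}=\frac{8\beta^2\delta\sigma^2|z|^\alpha|1-y|^4}{D^2}=\mu|x|^\alpha e^U .
\]
By continuity this holds in all of $B_1$.

\emph{The boundary condition.} If $|z|=1$, then $|y|=\rho$ and
\begin{align*}
|1-\sigma y|^2-\sigma|1-y|^2&=-(\sigma-1)(1-\sigma\rho^2),\\
|\sigma-y|^2-\sigma|1-y|^2&=(\sigma-1)(\sigma-\rho^2).
\end{align*}
Adding $\delta$ times the second line to the first and using \eqref{rho}, we get $D=\sigma(1+\delta)|1-y|^2$. So $U=0$ on $\partial B_1$, and $U>0$ in $B_1$ by the maximum principle.

\emph{The branches.} At $\mu=\mu_k$ we have $\rho=0$ and $\sigma\delta=1$, and \eqref{U} reduces to $u_{\mu_k}$. For $\mu<\mu_k$ we have $\rho>0$, and since $k<\beta$, \eqref{split} gives
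\[
U=U(0)+4(\sigma-1)\rho\,r^k\cos k\theta+O(r^{2k})\qquad\text{as }r\to0 .
\]
So $U$ is nonradial, and $k$ is the order of vanishing of $U-U(0)$ at the origin. This order is invariant under rotations. As the values $\mu_k$ are distinct, the curves are disjoint, and for $\mu<\mu_k$ the functions $U_{\mu,1},\dots,U_{\mu,k}$ are $k$ nonradial solutions, distinct up to rotation.

As $\mu\to0$ we have $\delta\to0$ and $\sigma\rho\to\sqrt\sigma>1$. So the point $z_*=(\sigma\rho)^{-1/k}$ lies in $B_1$ for small $\mu$. There $y=1/\sigma$, and
\[
e^{U(z_*)/2}=\frac{\sigma(1+\delta)}{\delta\,|z_*|^{2\beta}(\sigma+1)^2}\longrightarrow\infty .\qedhere
\]
\end{proof}

\end{document}
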